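\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,a4wide,theorem}

{\theorembodyfont{\slshape}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}}

{\theorembodyfont{\upshape}
\newtheorem{remark}[proposition]{Remark}}

\newcommand\qed{\hfill$\square$}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\calA{{\mathcal A}}
\newcommand\calO{{\mathcal O}}
\newcommand\calR{{\mathcal R}}
\newcommand\calV{{\mathcal V}}
\newcommand\vheight{{\mathrm h}}
\newcommand\pheight{{\mathrm{h_p}}}

\title{Eisenstein via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short self-contained proof of the explicit Eisenstein theorem of Bilu and Borichev. One Wronskian estimate, the same for all primes, replaces the theorems of Dwork--Robba and Dwork--van der Poorten on the $p$-adic radius of convergence. The resulting bound is also sharper: for an equation of degree~$n$ and height~$h$, the term ${(3n-1)h}$ becomes ${(2n-1)h+\log(1+h)}$.
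\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

Let~$K$ be a number field, and let ${f(z)=\sum_{k\ge0}a_kz^k\in\bar K[[z]]}$ satisfy ${P\bigl(z,f(z)\bigr)=0}$ for a non-zero ${P\in K[z,w]}$. Eisenstein~\cite{Ei52} discovered that the denominator of~$a_k$ divides the ${(k+1)}$-st power of a fixed integer. In Diophantine applications one has to bound this integer, and the archimedean size of~$a_k$ as well, in terms of the degrees ${m=\deg_zP}$, ${n=\deg_wP}$ and the projective height $\pheight(P)$. We assume that ${m,n\ge1}$; for ${m=0}$ the series is constant.

Such bounds are stated in terms of \textsl{effective $M_K$-divisors}. These are families ${\calA=(A_v)}$ of real numbers ${A_v\ge1}$, indexed by the places of~$K$, with almost all members equal to~$1$. The height $\vheight(\calA)$ is the usual weighted sum of the $\log A_v$, see Section~\ref{snot}.

Schmidt~\cite{Sc90} reduced the problem to estimating the $p$-adic radii of convergence of~$f$. For ${p>n}$ he could use a theorem of Dwork and Robba~\cite{DR79}, which comes from the theory of $p$-adic differential equations. His estimates for ${p\le n}$ were improved by Dwork and van der Poorten~\cite{DP92}. These works give ${|a_k|_v\le A_v'A_v^{m+k}}$, where $\vheight(\calA)$ has main term ${(2n-1)\pheight(P)}$. Bilu and Borichev \cite[Theorems~1.2 and~6.1]{BB13} removed~$m$ from the exponent. Call~$P$ \textsl{$w$-separable} if it has no multiple roots as a polynomial in~$w$; irreducible polynomials have this property.

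\begin{theorem}[Bilu, Borichev]
\label{tbb}
Let~$P$ be $w$-separable. Then there are effective $M_K$-divisors ${\calA'=(A_v')}$ and ${\calA=(A_v)}$ with
\begin{equation}
\label{ecoef}
|a_k|_v\le A_v'A_v^k\qquad(k=0,1,2,\ldots)
\end{equation}
for every place~$v$ of~$K$ and every extension of~$v$ to~$\bar K$, and with
$$
\vheight(\calA')\le\pheight(P)+\log3,\qquad \vheight(\calA)\le(3n-1)\pheight(P)+3n\log(mn)+7n.
$$
\end{theorem}

The proof in~\cite{BB13}, the only one we know, quotes the radius of convergence from \cite{DP92,DR79,Sc90}. It then bounds~$f$ on a smaller disc, with the help of a $p$-adic intermediate value theorem. Most of the difficulty lies in the quoted results. For further work on them see Mechik \cite{Me08,Me12}; the second of these articles, which we have not been able to consult, announces in its title a simplified proof of a theorem of Dwork and van der Poorten. Recent accounts of the subject are in \cite{Ro24,VZ25}.

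In this note we prove Theorem~\ref{tbb} without using any of these results. We need only textbook algebra and complex analysis, and small primes require no separate treatment. We obtain somewhat more.

\begin{theorem}
\label{tmain}
Theorem~\ref{tbb} holds with the same bound for $\vheight(\calA')$ and with
$$
\vheight(\calA)\le(2n-1)\pheight(P)+\log\bigl(1+\pheight(P)\bigr)+3n\log(mn)+5n.
$$
\end{theorem}

This contains Theorem~\ref{tbb}, because ${\log(1+h)\le h\le nh}$ for ${h\ge0}$.

Here is the idea. Suppose that~$P$ has integral coefficients, and let~$\gamma$ be the lowest non-zero coefficient of the resultant $R(z)$ of~$P$ and~$P'_w$. The function ${R^{k+1}f^{(k)}/k!}$ is integral over $\Z[z]$. If all the roots of~$P$ are power series, then comparing lowest terms shows that $\gamma^{k+1}a_k$ is integral. In general the derivatives of the other roots have poles at the origin, and these poles hide~$a_k$. We recover~$a_k$ from the lowest term of a Wronskian. This costs almost nothing, because the whole determinant has the same denominator as a single entry.

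We keep Schmidt's general plan (first the radius, then the coefficients, then the product formula), and we normalize~$P$ as Bilu and Borichev do. Taylor expansion at a generic point is Dwork's device, and Wronskians were used for $p$-adic estimates by Dwork and Robba~\cite{DR80}. What we have not seen elsewhere is Lemma~\ref{lgen} and its use in Section~\ref{srad}. The ramified and Laurent variants of Theorem~\ref{tbb} given in~\cite{BB13} are not considered here.

\paragraph{Plan of the article}
Section~\ref{snot} fixes the notation. In Section~\ref{sden} we bound the denominators of the determinants, and in Section~\ref{srad} we deduce the radius of convergence. Section~\ref{sloc} estimates the coefficients at one place, and Section~\ref{sglo} sums over the places.

\section{Notation and Conventions}
\label{snot}

The absolute values ${v\in M_K}$ of~$K$ extend the usual ones on~$\Q$. Put ${d=[K:\Q]}$ and ${d_v=[K_v:\Q_v]}$, and let $|P|_v$ be the largest $v$-adic absolute value of a coefficient of~$P$. Then
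$$
\pheight(P)=\sum_{v\in M_K}\frac{d_v}d\log|P|_v,\qquad \vheight(\calA)=\sum_{v\in M_K}\frac{d_v}d\log A_v.
$$

In Sections~\ref{sden}--\ref{sloc} we work over the completed algebraic closure~$\C_p$ of~$\Q_p$, where ${p\le\infty}$ and ${\C_\infty=\C}$. For ${p<\infty}$ its valuation ring is denoted by~$\calO$. The norm $\|\cdot\|$ of a polynomial is the maximum of the absolute values of its coefficients if ${p<\infty}$, and their sum if ${p=\infty}$. In these sections
$$
P(z,w)=q_n(z)w^n+\cdots+q_0(z)\in\C_p[z,w]
$$
is $w$-separable, of $w$-degree~$n$ and $z$-degree at most~$m$. Its roots ${f_1,\ldots,f_n}$ lie in the field~$\Pi$ of formal Puiseux series over~$\C_p$, and one of them is the power series ${f=\sum_{k\ge0}a_kz^k}$.

For ${y\in\Pi}$ we put ${y^{[k]}=y^{(k)}/k!}$. The notation ${y=cz^\beta+\cdots}$ means that the omitted terms have exponents greater than~$\beta$; we allow ${c=0}$. The $w$-resultant of~$P$ and~$P'_w$ is
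\begin{equation}
\label{eres}
R(z)=\pm q_n^{2n-1}\prod_{i<j}(f_i-f_j)^2=\gamma z^\mu+\cdots,\qquad\gamma\ne0.
\end{equation}

\section{A Common Denominator}
\label{sden}

We begin with the generic equation. Let~$\calR$ be the polynomial ring over~$\Z$ in the indeterminates $\xi_i$, $\eta_i$, $c_{lj}$ that appear in
$$
F(u,w)=\prod_{i=1}^n(\eta_iw-\xi_i)+\sum_{l=1}^m\sum_{j=0}^nc_{lj}u^lw^j=F_n(u)w^n+\cdots+F_0(u).
$$
Let ${x_i(u)=\sum_{k\ge0}x_{ik}u^k}$ be the root of~$F$ with ${x_{i0}=\xi_i/\eta_i}$, and put
$$
\Delta_{ij}=\xi_i\eta_j-\xi_j\eta_i,\qquad\Delta=\eta_1\cdots\eta_n\prod_{i<j}\Delta_{ij}^2.
$$

\begin{lemma}
\label{lgen}
All minors, of all sizes, of the matrix $(x_{ik})_{1\le i\le n,\ 0\le k<N}$ belong to $\Delta^{-N}\calR$.
\end{lemma}

\paragraph{Proof}
Put ${\delta_i=F'_w(0,x_{i0})=\eta_i^{2-n}\prod_{j\ne i}\Delta_{ij}}$. As in the classical proof of Eisenstein's theorem for a simple root, we substitute ${u=\delta_i^2U}$, ${w=x_{i0}+\delta_iY}$ and divide by~$\delta_i^2$. The equation ${F=0}$ becomes
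$$
Y=cU+(\text{terms of degree at least $2$ in $U$, $Y$}),
$$
with coefficients in $\calR[1/\eta_i]$. Solving it recursively, we find
\begin{equation}
\label{erow}
x_{ik}\in\delta_i^{-2k}\calR[1/\eta_i].
\end{equation}
Further, ${x_1+\cdots+x_n=-F_{n-1}/F_n}$ and ${F_n(0)=\eta_1\cdots\eta_n}$, so that
\begin{equation}
\label{esum}
x_{1k}+\cdots+x_{nk}\in(\eta_1\cdots\eta_n)^{-k-1}\calR.
\end{equation}

The ring~$\calR$ is factorial. By~\eqref{erow}, the only primes that can occur in the denominator of a minor are the~$\eta_i$ and the~$\Delta_{ij}$ with ${i<j}$, and we examine them one at a time.

The prime~$\eta_i$ occurs only in the denominators of row~$i$. By~\eqref{esum} its exponent there is at most~$N$, and so the same is true for every minor.

The prime~$\Delta_{ij}$ occurs only in rows~$i$ and~$j$, with exponent at most~$2N$. By~\eqref{esum} it does not occur in the sum of these two rows. If a minor involves both rows, we add one to the other. Then~$\Delta_{ij}$ remains in one row only, and its exponent in the denominator of the minor is at most~$2N$. \qed

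\begin{proposition}
\label{pint}
Let ${p<\infty}$ and ${P\in\calO[z,w]}$. If~$M$ is a minor of the matrix $\bigl(f_i^{[k]}\bigr)_{1\le i\le n,\ 0\le k<N}$, then $R^NM$ is integral over $\calO[z]$.
\end{proposition}

\paragraph{Proof}
The integral closure of $\calO[z]$ in~$\Pi$ is the intersection of the valuation rings~$\calV$ of~$\Pi$ that contain $\calO[z]$. Fix such a~$\calV$. By Gauss's lemma, ${P=\prod_i(\tau_iw-\sigma_i)}$ with ${\sigma_i,\tau_i\in\calV}$ and ${\sigma_i/\tau_i=f_i}$. The homomorphism ${\calR\to\calV}$ given by
$$
\xi_i\mapsto\sigma_i,\qquad\eta_i\mapsto\tau_i,\qquad c_{lj}\mapsto q_j^{[l]}
$$
takes $F(u,w)$ to ${P(z+u,w)}$ and~$\Delta$ to ${\pm R\ne0}$. It therefore extends to ${\calR[1/\Delta]\to\Pi}$, and takes $x_i(u)$ to the unique root of ${P(z+u,w)}$ in $\Pi[[u]]$ with constant term~$f_i$. By Taylor's formula this root is $\sum_kf_i^{[k]}u^k$. Lemma~\ref{lgen} now gives ${R^NM\in\calV}$. \qed

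\section{The Radius of Convergence}
\label{srad}

Put
$$
B=
\begin{cases}
\|P\|^{2n-1}/|\gamma|,&p<\infty,\\
n^n\|P\|^{2n-1}/|\gamma|,&p=\infty.
\end{cases}
$$
The Sylvester determinant for~$R$ has ${n-1}$ rows coming from~$P$ and~$n$ rows coming from~$P'_w$. Hence~$B$ does not change when~$P$ is multiplied by a constant. Also, ${\|R\|\le\|P\|^{n-1}\|P'_w\|^n}$, which gives
\begin{equation}
\label{eb}
B\ge\|R\|/|\gamma|\ge1.
\end{equation}

\begin{theorem}
\label{trad}
The series~$f$ converges for ${|z|<1/B}$.
\end{theorem}

\paragraph{Proof for ${p=\infty}$}
This case is classical. By~\eqref{eb}, the resultant has no zero in the punctured disc ${0<|z|<1/B}$, so the roots of~$P$ form an unramified covering of it. By Puiseux's theorem~$f$ converges near~$0$, and gives a section of the covering over a smaller punctured disc. The two punctured discs have the same fundamental group, so the section extends to the larger one. \qed

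\paragraph{Proof for ${p<\infty}$}
We may assume that ${\|P\|=1}$, so that ${B=1/|\gamma|}$. Recall that for series ${y_i=c_iz^{\beta_i}+\cdots}$ Vandermonde's formula gives the lowest term of the Wronskian:
\begin{equation}
\label{ewr}
W(y_0,\ldots,y_s)=\det\bigl(y_i^{(j)}\bigr)_{0\le i,j\le s}=c_0\cdots c_s\prod_{i<j}(\beta_j-\beta_i)\,z^{\beta_0+\cdots+\beta_s-s(s+1)/2}+\cdots.
\end{equation}

\medskip\noindent\textsl{Step 1: a Wronskian that displays~$a_k$.}\quad
Let~$V$ be the $\C_p$-span of ${f_1,\ldots,f_n}$, and ${V_0=V\cap\C_p[[z]]}$. The \textsl{singular part} of a Puiseux series consists of its terms with exponents outside $\Z_{\ge0}$. By Gaussian elimination, there is a basis ${g_1,\ldots,g_s}$ of~$V$ modulo~$V_0$ (possibly empty) with singular parts ${z^{\alpha_i}+\cdots}$, where ${\alpha_1,\ldots,\alpha_s\in\Q\smallsetminus\Z_{\ge0}}$ are distinct. Let ${k\ge0}$ be an integer greater than all the~$\alpha_i$. Derivatives of power series have no negative exponents, and therefore
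$$
g_i^{[k]}=\binom{\alpha_i}kz^{\alpha_i-k}+\cdots,\qquad f^{[k]}=a_k+\cdots.
$$
Put ${\lambda=\sum_{i=1}^s(\alpha_i-k)-s(s+1)/2}$. Then for all ${y_0,\ldots,y_s\in V}$ we have
$$
W\bigl(y_0^{[k]},\ldots,y_s^{[k]}\bigr)=\omega_k(y_0,\ldots,y_s)\,z^\lambda+\cdots,
$$
where~$\omega_k$ is a multilinear form on~$V$. Indeed, the left-hand side is multilinear and alternating, so it is enough to consider tuples made of distinct~$g_i$ and of elements of~$V_0$. For these, \eqref{ewr} shows that no exponent below~$\lambda$ occurs, because every ${\alpha_i-k}$ is negative. The same formula gives
\begin{equation}
\label{eomega}
\omega_k(f,g_1,\ldots,g_s)=a_k\prod_{i=1}^s\binom{\alpha_i}k(\alpha_i-k)\prod_{i<j}(\alpha_j-\alpha_i).
\end{equation}

\medskip\noindent\textsl{Step 2: an upper bound for~$\omega_k$.}\quad
Put ${N=k+s+1}$. For ${I=(i_0,\ldots,i_s)\in\{1,\ldots,n\}^{s+1}}$ consider
$$
H_I=R^N\,W\bigl(f_{i_0}^{[k]},\ldots,f_{i_s}^{[k]}\bigr)=b_Iz^{\mu N+\lambda}+\cdots,\qquad b_I=\gamma^N\omega_k(f_{i_0},\ldots,f_{i_s}).
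$$
The $j$-th derivative of $y^{[k]}$ is $y^{[k+j]}$ times the integer ${(k+j)!/k!}$. Hence each~$H_I$ is integral over $\calO[z]$, by Proposition~\ref{pint}. The Galois group of~$P$ over $\C_p(z)$ commutes with $d/dz$, so it permutes the family $(H_I)$. Since $\calO[z]$ is integrally closed, the elementary symmetric functions of the~$H_I$ lie in $\calO[z]$.

The coefficient of $z^{j(\mu N+\lambda)}$ in the $j$-th of these functions is the $j$-th elementary symmetric function of the~$b_I$. Thus the~$b_I$ are the roots of a monic polynomial over~$\calO$, and ${|b_I|\le1}$. The series ${f,g_1,\ldots,g_s}$ are linear combinations of the~$f_i$ with coefficients independent of~$k$, and so
\begin{equation}
\label{eupper}
|\omega_k(f,g_1,\ldots,g_s)|\ll|\gamma|^{-k}.
\end{equation}
Here and below the implied constants do not depend on~$k$.

\medskip\noindent\textsl{Step 3: the binomial factors.}\quad
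Fix ${\alpha\in\Q\smallsetminus\Z_{\ge0}}$. For ${0\le j\le k}$ the numerator of ${\alpha-j}$ is a non-zero integer of size ${\ll k+1}$. Hence ${|\alpha-j|^{-1}\ll k+1}$ in the $p$-adic absolute value, and partial fractions give
$$
\left|\binom\alpha k(\alpha-k)\right|^{-1}=\left|\frac{k!}{\alpha(\alpha-1)\cdots(\alpha-k)}\right|=\Biggl|\sum_{j=0}^k\binom kj\frac{(-1)^{k-j}}{\alpha-j}\Biggr|\ll k+1.
$$
Together with~\eqref{eomega} and~\eqref{eupper}, this yields ${|a_k|\ll(k+1)^sB^k}$. \qed

\begin{remark}
For ${p\le n}$ it matters that~$B$ is defined through~$\gamma$, and not through the smallest absolute value~$\sigma$ of a non-zero root of~$R$. Take ${P=w^3-w^2-z}$ and ${p=n=3}$. Then ${R=\pm z(27z+4)}$ and ${\sigma=27}$. The root with ${f(0)=1}$ lies in $\Z[[z]]$, because ${P'_w(0,1)=1}$. It is not a polynomial modulo~$3$, because ${f^3-f^2=z}$. Its radius of convergence is therefore~$1$, which is less than ${\sigma/(np^{1/(p-1)})=3\sqrt3}$. So the convergence statement quoted in \cite[Theorem~4.4]{BB13} needs an additional hypothesis; we have not compared it with the original in~\cite{DP92}. Our proof does not use that statement.
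\end{remark}

\section{Local Eisenstein Theorem}
\label{sloc}

Once convergence is known, the equation itself supplies explicit constants.

\begin{theorem}
\label{tloc}
Assume that the polynomial $P(0,w)$ is monic. Then for all ${k\ge0}$
$$
|a_k|\le
\begin{cases}
\|P\|B^k,&p<\infty,\\
3\|P\|\bigl(1+2\log\|P\|\bigr)^kB^k,&p=\infty.
\end{cases}
$$
\end{theorem}

\paragraph{Proof}
Let ${\ell=\deg P(0,w)}$. We use a coefficient of ${P/(w-f)}$, as in one of the classical proofs of Gauss's lemma:
$$
\varphi=q_\ell+q_{\ell+1}f+\cdots+q_nf^{n-\ell},\qquad f^\ell\varphi=-\bigl(q_0+q_1f+\cdots+q_{\ell-1}f^{\ell-1}\bigr).
$$
The hypothesis gives ${\varphi(0)=1}$. Fix~$r$ with ${0<r<1/B\le1}$. Using the first identity when ${|f|\le1}$ and the second when ${|f|>1}$, we obtain
\begin{equation}
\label{ephi}
|\varphi|\max\{1,|f|\}\le\|P\|.
\end{equation}
For ${p=\infty}$ this holds at every point of the disc ${|z|\le r}$. For ${p<\infty}$ it holds for the Gauss norm ${\bigl|\sum c_kz^k\bigr|_r=\max_k|c_k|r^k}$, which is multiplicative and ultrametric.

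If ${p<\infty}$, then ${|\varphi|_r\ge|\varphi(0)|=1}$. Hence ${|a_k|r^k\le\|P\|}$, and we let~$r$ tend to $1/B$.

If ${p=\infty}$, put ${L=\log\|P\|\ge0}$. By~\eqref{ephi}, the function ${L-\log|\varphi|}$ is non-negative and majorizes $\log|f|$. By Jensen's formula, its mean on the circle of radius~$r$ is at most~$L$. Bounding the subharmonic function $\log|f|$ by the Poisson integral, we find
$$
\log|f(z)|\le\frac{r+|z|}{r-|z|}L\le L+1\qquad\text{for }|z|<\frac r{1+2L}.
$$
Thus ${|f|\le3\|P\|}$ in this disc. We apply Cauchy's inequalities and let~$r$ tend to $1/B$. \qed

\medskip

The finite places give an explicit form of Eisenstein's original statement.

\begin{corollary}
Let the coefficients of~$P$ be algebraic integers, and let ${P(0,w)\ne0}$ have leading coefficient~$c$. Then $c\gamma^ka_k$ is an algebraic integer for every ${k\ge0}$.
\end{corollary}

\paragraph{Proof}
Apply Theorem~\ref{tloc} to $P/c$ at every finite place. \qed

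\section{Global Eisenstein Theorem}
\label{sglo}

\paragraph{Proof of Theorem~\ref{tmain}}
Dividing~$P$ by a power of~$z$ and by a constant, we may assume that $P(0,w)$ is monic. This preserves~$n$ and $\pheight(P)$, and the $z$-degree remains at most~$m$. Now ${|P|_v\ge1}$ for all~$v$. Let ${\gamma\in K^\times}$ be as in~\eqref{eres}, put ${T=4mn}$, and define
$$
A_v'=
\begin{cases}
|P|_v,&v\nmid\infty,\\
3|P|_v,&v\mid\infty,
\end{cases}
\qquad
A_v=\frac{|P|_v^{2n-1}}{|\gamma|_v}\cdot
\begin{cases}
1,&v\nmid\infty,\\
n^nT^{2n+1}\bigl(1+\log|P|_v\bigr),&v\mid\infty.
\end{cases}
$$
Almost all of these numbers equal~$1$.

Every extension of~$v$ to~$\bar K$ comes from an embedding into some~$\C_p$, so Theorem~\ref{tloc} applies. For finite~$v$ we have ${A_v=B}$, and that theorem is exactly~\eqref{ecoef}. For infinite~$v$ we have
$$
\|P\|\le(m+1)(n+1)|P|_v\le T|P|_v,\qquad 1+2\log\|P\|\le T\bigl(1+\log|P|_v\bigr),
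$$
the latter because ${1+2\log T\le T}$ for ${T\ge4}$. Therefore ${A_v\ge T\bigl(1+2\log\|P\|\bigr)B}$, and~\eqref{ecoef} follows for ${k\ge1}$. For ${k=0}$ it follows from Cauchy's bound ${|a_0|_v\le1+|P|_v}$ for a root of the monic polynomial $P(0,w)$. In all cases ${A_v\ge B\ge1}$, so both divisors are effective.

The weights $d_v/d$ of the infinite places add up to~$1$. Hence ${\vheight(\calA')=\pheight(P)+\log3}$, and the product formula for~$\gamma$ gives
$$
\vheight(\calA)=(2n-1)\pheight(P)+n\log n+(2n+1)\log(4mn)+\sum_{v\mid\infty}\frac{d_v}d\log\bigl(1+\log|P|_v\bigr).
$$
By concavity of the logarithm, the last sum is at most ${\log\bigl(1+\pheight(P)\bigr)}$. Finally, since ${\log n\le n-1}$ and ${\log4<1.4}$,
$$
n\log n+(2n+1)\log(4mn)\le3n\log(mn)+\log n+(2n+1)\log4\le3n\log(mn)+5n.
\eqno\square
$$

\end{document}
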